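\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbb{E}_{\mathrm B}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\what}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The average wave function in a spatial white noise:\\ all times and all subcritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Schr\"odinger equation with a white noise potential in $d=1,2,3$, we identify the average wave function, at every time, with a boundary value of the analytically continued Edwards polymer model. In $d=2$ this removes the short time restriction from a formula of Gu, Komorowski and Ryzhik. The result holds for every integrable covariance, extends to all moments, and fails in $d\ge4$.
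\end{abstract}

\section{Introduction}

This paper concerns the limit $\eps\to0$ in the equation
\begin{equation}\label{e.main}
i\partial_t\phi_\eps+\frac12\Delta\phi_\eps-(V_\eps(x)+C_\eps)\phi_\eps=0,\qquad \phi_\eps(0,\cdot)=\phi_0\in C_c^\infty(\R^d),
\end{equation}
where $V_\eps(x)=\eps^{-d/2}V(x/\eps)$ and $C_\eps$ is a real renormalization constant. The field $V$ is real, centered, stationary and Gaussian, with a continuous covariance $R$. We write $\E$ for the expectation on its probability space $\Omega$, and $\what f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. Our only assumption is that
\begin{equation}\label{e.ass}
S:=\what R\ \text{ is a bounded function, continuous at the origin.}
\end{equation}
This holds whenever $R\in L^1(\R^d)$. The function $S$ is even, non-negative and integrable, and $V_\eps$ converges to a white noise of variance $\bar R:=S(0)$.

Gu, Komorowski and Ryzhik \cite{GKR} expressed $\lim_{\eps\to0}\E[\what\phi_\eps(t,\xi)]$ in $d=1,2$ through the self-intersection local time of Brownian motion. They assume that $R$ is a mixture of isotropic Gaussians satisfying a logarithmic moment condition. In $d=2$ they also need $t$ to be small, and they explain why their method cannot reach $d=3$.

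The limiting dynamics itself is now well understood. It was constructed on the two-dimensional torus in \cite{DW} and on the three-dimensional torus in \cite{GUZ}. Hsu and Labb\'e \cite{HsuL} proved strong resolvent convergence of the Hamiltonians on $\R^2$ and $\R^3$ for smooth compactly supported mollifiers, and nonlinear equations on the whole space are treated in \cite{MZ}. These works give no formula for the average. Such formulas are available for the heat semigroup in $d=2$ \cite{GX,Mat}, but there the average becomes infinite after a finite time \cite{Mat}, and in $d=3$ it blows up as $\eps\to0$ \cite{GX}. To our knowledge, the restrictions in \cite{GKR} have not been lifted. We remove them all.

\subsubsection*{The self-intersection local time and the Edwards model}

Let $B$ be a standard Brownian motion in $\R^d$, with expectation $\EB$ and transition density $G_t$. In $d=1,2$ the centered self-intersection local time is the $L^2$ limit \cite{Var}
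\begin{equation}\label{e.gamma}
\gamma_t=\lim_{\eps\to0}\int_0^t\!\!\int_0^v\big\{G_\eps(B_v-B_u)-\EB[G_\eps(B_v-B_u)]\big\}\,du\,dv .
\end{equation}
In $d=3$ this limit does not exist. One can nevertheless penalize self-intersections and renormalize the partition function. This gives the Edwards model, constructed by Westwater \cite{W1,W3}, who also studied its Borel summability, and by Bolthausen \cite{Bol}. Their cutoffs differ from ours, and we do not use their results.

Put $\la k\ra=(1+|k|^2)^{1/2}$ and $g(k)=k/\la k\ra^2$, and define
\begin{equation}\label{e.ab}
\begin{aligned}
a_\eps&=\int S(\eps k)|g(k)|^2\frac{dk}{(2\pi)^d},\\
b_\eps&=2\iint S(\eps k)S(\eps q)\,|g(k+q)|^2\,(g(k)\cdot g(q))^2\frac{dk\,dq}{(2\pi)^{2d}},
\end{aligned}
\qquad c_\eps(s)=\frac{2a_\eps}{s}-\frac{8b_\eps}{s^3}.
\end{equation}
As $\eps\to0$, the constant $a_\eps$ converges in $d=1$ and $b_\eps$ converges in $d\le2$. In $d=3$ they are of order $\eps^{-1}$ and $\log\eps^{-1}$ when $\bar R>0$. For $s>0$ let
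\begin{equation}\label{e.F}
F_\eps(s;t,\xi)=e^{tc_\eps(s)}\,\EB\Big[\exp\Big\{i\sqrt s\,\xi\cdot B_t-\int_0^t\!\!\int_0^vR_\eps\big(\sqrt s(B_v-B_u)\big)du\,dv\Big\}\Big],
\end{equation}
where $R_\eps(x)=\eps^{-d}R(x/\eps)$. This is the renormalized two-point function, in Fourier variables, of the Edwards model with coupling constant $\bar Rs^{-d/2}$.

\subsection*{The main result}

Let $\Hp=\{\Re s>0\}\cup\{iy:y>0\}$. We call a function \emph{analytic on $\Hp$} if it is continuous on $\Hp$ and holomorphic in its interior. Such a function is determined by its values on $(0,\infty)$.

\begin{theorem}\label{t.main}
Let $d\in\{1,2,3\}$, assume \eqref{e.ass}, and take $C_\eps=2a_\eps+8b_\eps$. For all $t\ge0$, $\xi\in\R^d$ and $s>0$, the limit $F(s;t,\xi)=\lim_{\eps\to0}F_\eps(s;t,\xi)$ exists and depends on $R$ only through $\bar R$. It extends to a function of $s$ analytic on $\Hp$, and
\begin{equation}\label{e.result}
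\lim_{\eps\to0}\E[\what\phi_\eps(t,\xi)]=\what\phi_0(\xi)\,F(i;t,\xi),
\end{equation}
locally uniformly in $(t,\xi)\in[0,\infty)\times\R^d$.
\end{theorem}

In $d=3$ the continuation sweeps out the couplings with argument in $(-3\pi/4,3\pi/4)$. The Schr\"odinger equation sits on the edge of this sector, where the coupling has a negative real part. A formal link between random potentials and polymers has long been known in physics; see, for instance, \cite{Th}.

In lower dimensions the continuation is explicit. With $\gamma_{\mathrm E}$ denoting Euler's constant, set
\[
\rho_1(t)=-\bar R\,\frac{(2t)^{3/2}}{3\sqrt{i\pi}},\qquad
\rho_2(t)=\frac{i\bar Rt}{2\pi}\Big(\log\frac t2+\gamma_{\mathrm E}\Big)-\frac{\bar Rt}4 .
\]

\begin{theorem}\label{t.low}
Assume \eqref{e.ass}. Take $C_\eps=0$ if $d=1$, and $C_\eps=2a_\eps$ if $d=2$. Then for all $t\ge0$ and $\xi\in\R^d$,
\begin{equation}\label{e.low}
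\lim_{\eps\to0}\E[\what\phi_\eps(t,\xi)]=\what\phi_0(\xi)\,e^{\rho_d(t)}\,\EB\big[\exp\{i\sqrt i\,\xi\cdot B_t-i^{-d/2}\bar R\gamma_t\}\big].
\end{equation}
\end{theorem}

This is the formula of \cite[Theorem 1.1]{GKR}, where $i^{-d/2}=(i^3)^{d/2}$ is written as $i^{3d/2}$. To match the constants in $d=2$, note that for the covariances $R(x)=\int e^{-\lambda^2|x|^2/2}\mu(d\lambda)$ considered there,
\[
2a_\eps=\frac{\bar R}{\pi}\log\frac1\eps+\frac{\bar R}{2\pi}(\log2-\gamma_{\mathrm E}-1)+2\int\frac{\log\lambda}{\lambda^2}\mu(d\lambda)+o(1).
\]
Having the formula at all times gives a decay estimate. In $d=2$ the modulus of \eqref{e.low} is at most $|\what\phi_0(\xi)|e^{-(\bar R-|\xi|^2)t/4}$, so the modes with $|\xi|^2<\bar R$ are damped exponentially.

\subsubsection*{Higher moments and higher dimensions}

All mixed moments, including those that give the average of $|\phi_\eps|^2$, have a similar representation. Fix $t\ge0$, functions $f_1,\dots,f_N\in C_c^\infty(\R^d)$ and signs $\theta_l=\pm1$. Write $z^{[1]}=z$ and $z^{[-1]}=\bar z$. For $s_l>0$ and independent Brownian motions $B^l$, put $\Xi^l_u=x_l+\sqrt{s_l}B^l_u$ and
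\begin{multline*}
M_\eps(s_1,\dots,s_N)=\int_{\R^{Nd}}\EB\Big[\prod_{l}e^{tc_\eps(s_l)}\big(f_l(x_l)\phi_0(\Xi^l_t)\big)^{[\theta_l]}\\
\times\exp\Big\{-\frac12\sum_{l,l'}\theta_l\theta_{l'}\int_{[0,t]^2}R_\eps(\Xi^l_u-\Xi^{l'}_v)\,du\,dv\Big\}\Big]dx .
\end{multline*}
From now on we realize the potentials as $V_\eps=\sqrt{S(-i\eps\nabla)}\,\dot W$ with a single white noise $\dot W$. This does not change the law of any $V_\eps$.

\begin{theorem}\label{t.mom}
Under the assumptions of Theorem~\ref{t.main}, $\phi_\eps(t)$ converges in $L^p(\Omega;L^2(\R^d))$, for every $p<\infty$, to a limit $\phi(t)$. The limit $M=\lim_{\eps\to0}M_\eps$ exists on $(0,\infty)^N$ and extends holomorphically to $\{\Re s>0\}^N$. Moreover,
\[
\E\Big[\prod_{l=1}^N\Big(\int f_l\,\phi(t)\,dx\Big)^{[\theta_l]}\Big]=\lim_{s_1\to i\theta_1,\dots,s_N\to i\theta_N}M(s_1,\dots,s_N).
\]
\end{theorem}

For the mollifiers of \cite{HsuL}, the convergence of $\phi_\eps(t)$ follows from that paper; the new assertion is the moment formula. The range of dimensions cannot be enlarged.

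\begin{proposition}\label{p.high}
Let $d\ge4$, $R(0)>0$ and $\what\phi_0(\xi)\ne0$, and assume \eqref{e.ass}. There are no real constants $C_\eps$ and no $t_0>0$ such that $\E[\what\phi_\eps(t,\xi)]$ converges for $t\in[0,t_0]$ to a function continuous at $t=0$.
\end{proposition}

\subsubsection*{The approach by complex diffusivity}

We keep the potential term of \eqref{e.main} and rotate the coefficient of the Laplacian:
\begin{equation}\label{e.u}
\partial_tu_\eps=\frac s2\Delta u_\eps-iV_\eps u_\eps+c_\eps(s)u_\eps,\qquad u_\eps|_{t=0}=\phi_0,\qquad s\in\Hp.
\end{equation}
For $s=i$ this is \eqref{e.main}, and for $s>0$ its average is given by \eqref{e.F}. On the imaginary axis the evolution is unitary. Off the axis, the energy inequality only bounds the growth by $e^{t\Re c_\eps(s)}$, which is of size $e^{Ct/\eps}$ in $d=3$. The main task is to replace this by a moment bound uniform in $\eps$.

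By Gaussian concentration, outside an event of probability $e^{-cr^2}$ the potential is the sum of a typical one and a real function $h$ with $\|h\|_{L^2}\le r$. We remove the typical part by an exponential change of the unknown that is close to the identity. The term $ih$ remains almost skew-symmetric after this change, and the growth rate is then $O(r^{28/15})$. Since $28/15<2$, all moments are bounded at all times. For the heat equation with a real potential in $d=3$, the corresponding rate would be $r^4$.

The exponential transform comes from \cite{HL}. It was applied to the quadratic form of the self-adjoint Anderson Hamiltonian in \cite{GUZ,MvZ,MO}. Treating an exponential times a polynomial of the noise as one stochastic object is an idea from \cite{JP}. The use of Gaussian concentration to improve integrability is familiar from rough paths \cite{FO,CLL}.

Section~\ref{s.fk} treats \eqref{e.u} at a fixed $\eps$, and Section~\ref{s.axis} proves convergence for imaginary $s$. Section~\ref{s.mom} contains the moment bound and the proofs of Theorems~\ref{t.main} and~\ref{t.mom}. Theorem~\ref{t.low} and Proposition~\ref{p.high} are proved in Section~\ref{s.rest}. The Wiener chaos estimates are in the appendix.

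Powers and logarithms are principal branches. We write $Q_L=(-L,L)^d$, and $\|\cdot\|$ for the spatial $L^2$ norm. The dot product is bilinear. Unless stated otherwise, $d\le3$. In all estimates $|s|$ stays in a fixed compact subset of $(0,\infty)$. The constants $C$, and those implicit in $\les$, may depend on that set, on $K:=1+\sup S$, and on $d,t,p,\phi_0$. They never depend on $\eps$, on $s$, or on the parameters $n$ and $L$.

\section{A Feynman--Kac formula with complex diffusivity}\label{s.fk}

Let $A=-\frac s2\Delta+iV_\eps-c_\eps(s)$, and let $A^Q$ be its Dirichlet realization on a cube $Q$. Functions on $Q$ are extended by zero. Since $V_\eps\in L^2(Q)$ is real, $A^Q+c_\eps(s)$ is maximal accretive on $H^2\cap H^1_0(Q)$. For $s=iy$ we have $A=iH$ and $A^Q=iH^Q$, where
\[
H=-\frac y2\Delta+V_\eps+\frac{2a_\eps}y+\frac{8b_\eps}{y^3}.
\]
Almost surely, $V_\eps1_{\{|V_\eps|>1+|x|\}}$ belongs to $L^p(\R^d)$ for all finite $p$. By the Faris--Lavine theorem \cite{FL}, $H$ is therefore essentially self-adjoint on $C_c^\infty(\R^d)$. The solution of \eqref{e.main} is defined by the corresponding unitary group.

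\begin{proposition}\label{p.fk}
Fix $\eps>0$, $p\in[2,\infty)$ and a compactly supported $\phi_0\in L^2$.

\emph{(a)} The Duhamel series of \eqref{e.u} converges in $L^p(\Omega;L^2)$. Its sum $u_\eps(s;t)$ is analytic on $\Hp$, equals $e^{-itH}\phi_0$ when $s=iy$, and is the limit of $e^{-tA^{Q_L}}\phi_0$ as $L\to\infty$.

\emph{(b)} The function \eqref{e.F} has an extension that is analytic on $\Hp$, jointly continuous in $(s,t,\xi)$ and bounded in $\xi$. It satisfies $\E[\what u_\eps(s;t,\xi)]=\what\phi_0(\xi)F_\eps(s;t,\xi)$.

\emph{(c)} We have $F_\eps(iy;t,\xi)=\int e^{-itE}\nu_{\eps,y,\xi}(dE)$ for a probability measure $\nu_{\eps,y,\xi}$. This measure is the weak limit, as $L\to\infty$, of the averaged spectral measures of $H$ in the states $|Q_L|^{-1/2}1_{Q_L}e^{i\xi\cdot x}$.
\end{proposition}

Pointwise values of $\E[\what u_\eps]$ always refer to the continuous version in (b). The assertions that do not involve $A^Q$ hold in every dimension, with the same proof.

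\subsubsection*{Proof of Proposition~\ref{p.fk}}

The series is $e^{tc_\eps(s)}\sum_jw_j(t)$, where
\[
w_0(t)=e^{ts\Delta/2}\phi_0,\qquad w_j(t)=-i\int_0^te^{(t-\tau)s\Delta/2}V_\eps w_{j-1}(\tau)d\tau .
\]
The term $w_j$ is a polynomial of degree at most $j$ in the noise. On polynomials of degree less than $j$, multiplication by $V_\eps(x)$ has $L^2(\Omega)$ norm at most $2\sqrt{jR_\eps(0)}$. By induction and hypercontractivity \cite{Jan},
\[
\|w_j(t)\|_{L^p(\Omega;L^2)}\le\frac{\big(2t\sqrt{(p-1)R_\eps(0)}\big)^j}{\sqrt{j!}}\|\phi_0\| .
\]
This gives convergence and analyticity. The same bound holds with the Dirichlet Laplacian of $Q_L$. The free Dirichlet semigroups converge strongly as $L\to\infty$, so the Dirichlet series converges to the series on $\R^d$.

The $j$th partial sum is a weak solution of $\partial_tw=(\frac s2\Delta-iV_\eps)w+iV_\eps w_j$. On a cube, and on $\R^d$ when $s=iy$, the homogeneous equation is solved by a contraction semigroup. The partial sum differs from that solution by at most $\int_0^t\|V_\eps w_j\|d\tau$, which tends to zero in $L^2(\Omega)$. This proves (a).

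Wick's formula gives $\E[\what u_\eps]=\what\phi_0\,e^{tc_\eps(s)}F^0_\eps$, with
\begin{multline}\label{e.series}
F^0_\eps(s;t,\xi)=\sum_{j\ge0}\frac{(-1)^j}{(2\pi)^{jd}}\sum_{\mathcal P}\int_{\tau_0+\dots+\tau_{2j}=t}\int_{\R^{2jd}}\ \prod_{l=0}^{2j}e^{-s\tau_l|\xi-k_1-\dots-k_l|^2/2}\\
\times\prod_{\{l,l'\}\in\mathcal P}S(\eps k_l)\delta(k_l+k_{l'})\,dk\,d\tau .
\end{multline}
Here $\tau_l\ge0$ and $\mathcal P$ runs over the pairings of $\{1,\dots,2j\}$. The $j$th term is bounded by $(t^2R_\eps(0)/2)^j/j!$. Thus $F^0_\eps$ is jointly continuous for $\Re s\ge0$, including $s=0$, and holomorphic for $\Re s>0$. For $s>0$ the Duhamel series is the expansion of
\begin{equation}\label{e.fk}
u_\eps(s;t,x)=e^{tc_\eps(s)}\EB\Big[\phi_0(x+\sqrt sB_t)\exp\Big\{-i\int_0^tV_\eps(x+\sqrt sB_u)du\Big\}\Big].
\end{equation}
Averaging over $V$ shows that $e^{tc_\eps(s)}F^0_\eps$ agrees with \eqref{e.F}. This proves (b).

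By (b), the Fourier transform of the averaged spectral measure in (c) is the convolution of $F_\eps(iy;t,\cdot)$ with a Fej\'er kernel, evaluated at $\xi$. It converges to $F_\eps(iy;t,\xi)$, and L\'evy's continuity theorem gives (c). \qed

\section{Convergence on the imaginary axis}\label{s.axis}

In this section we use self-adjointness to prove the following.

\begin{proposition}\label{p.axis}
As $\eps\to0$, $F_\eps(iy;t,\xi)$ converges locally uniformly in $y>0$, $t\ge0$ and $\xi\in\R^d$. For each $t$ and $p<\infty$, $u_\eps(iy;t)$ converges in $L^p(\Omega;L^2)$, locally uniformly in $y>0$. The limits depend on $R$ only through $\bar R$.
\end{proposition}

\subsubsection*{Regular potentials}

We introduce the change of the unknown for all $s\in\Hp$, since it is needed again in Section~\ref{s.mom}. Put $\alpha=-2i/s$. For a real $U\in L^2(Q)$ let
\[
P_U=\alpha U-\alpha^2a_\eps-\alpha^4b_\eps,\qquad\text{so that}\qquad A=-\frac s2(\Delta+P_{V_\eps}).
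\]
Given a complex function $\Psi\in C^1(\bar Q)\cap H^2(Q)$, set
\begin{equation}\label{e.T}
T=e^{2\Psi}(\Delta\Psi+\nabla\Psi\cdot\nabla\Psi+P_U).
\end{equation}
For $v\in H^1(Q)$ and $w\in H^1_0(Q)$, an integration by parts gives
\begin{equation}\label{e.form}
\int_Q\big\{\nabla(e^\Psi v)\cdot\nabla(e^\Psi w)-P_Ue^{2\Psi}vw\big\}=\int_Q\big\{e^{2\Psi}\nabla v\cdot\nabla w-Tvw\big\}.
\end{equation}
For given $\eps$ and $s$, we call $U$ \emph{$n$-regular on $Q$} if there is such a $\Psi$, real when $\alpha$ is real, with
\begin{equation}\label{e.reg}
\|\Psi\|_{L^\infty}\le n^{-4},\qquad\Big|\int_QTf\Big|\le n^{14}\|f\|_{L^1}+n^5\|\nabla f\|_{L^1}\quad\text{for }f\in C_c^\infty(Q).
\end{equation}
By density, this implies
\begin{equation}\label{e.Tv}
\Big|\int_QT|v|^2\Big|\le2n^{14}\|v\|^2+n^{-4}\|\nabla v\|^2,\qquad v\in H^1_0(Q).
\end{equation}
The next lemma is proved in the appendix.

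\begin{lemma}\label{l.reg}
There is $C$ with the following property. Let $n\ge C$ be an integer and let $Q$ be a translate of $Q_L$, with $1\le L\le n^{30}$. For $U=V_\eps$ one can choose random functions $\Psi=\Psi_{\eps,s}$, real when $\alpha$ is real, such that:

\emph{(a)} \eqref{e.reg} holds with probability at least $1-C/n$;

\emph{(b)} if $\eps_j\to0$ and $s_j\to s$, then $(\Psi,T)$ converges in probability in $C(\bar Q)\times W^{1,1}_0(Q)^*$.
\end{lemma}

Fix sequences $\eps_j\to0$ and $y_j\to y>0$, and denote the corresponding operators by $H_j$ and $H_j^Q$.

\begin{lemma}\label{l.box}
For each cube $Q$, the operators $H^Q_j$ converge in probability, in the norm resolvent sense, to a random self-adjoint operator on $L^2(Q)$.
\end{lemma}

\begin{proof}
Any subsequence has a further subsequence along which the pairs $(\Psi_j,T_j)$ converge almost surely for all large $n$. With probability at least $1-C/n$, the limit $(\Psi,T)$ satisfies \eqref{e.reg}. On this event, and for $n$ large, \eqref{e.Tv} shows that the form
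\[
\int_Q\Big\{\frac y2e^{2\Psi}|\nabla v|^2-\frac y2T|v|^2+n^{18}e^{2\Psi}|v|^2\Big\}
\]
is coercive on $H_0^1(Q)$. It defines an isomorphism $\mathcal L:H^1_0\to H^{-1}$, which is the norm limit of the analogous maps $\mathcal L_j$. By \eqref{e.form},
\[
(H^Q_j+n^{18})^{-1}=e^{\Psi_j}\mathcal L_j^{-1}e^{\Psi_j}\longrightarrow e^\Psi\mathcal L^{-1}e^\Psi
\]
in the operator norm of $L^2(Q)$. The limit is self-adjoint and injective, so it is the resolvent of a self-adjoint operator. It does not depend on the subsequence. Finally, the union of these events over $n$ has probability one.
\end{proof}

\begin{lemma}\label{l.cacc}
Let $s=iy$ and let $V_\eps$ be $n$-regular on $Q$, with $n\ge2$. Suppose that $u\in H^1(Q)$ solves $(H-i\lambda)u=f$ weakly in $Q$, where $f\in L^2$, $\lambda\in\R$ and $|\lambda|\ge1$. Let $\chi:Q\to[0,1]$ be Lipschitz, with $|\nabla\chi|\le n^{-9}$, $\chi f=0$ and $\chi u\in H^1_0(Q)$. Then $\|\chi u\|\les n^{-1}\|u\|_{L^2(Q)}$, uniformly in $\lambda$.
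\end{lemma}

\begin{proof}
Write $u=e^\Psi v$ and take $w=\chi^2\bar v$ in \eqref{e.form}. This gives
\[
\int_Qe^{2\Psi}\Big\{|\nabla(\chi v)|^2-|\nabla\chi|^2|v|^2+2i\Im\big(\bar v\nabla\chi\cdot\nabla(\chi v)\big)\Big\}-\int_QT|\chi v|^2=\frac{2i\lambda}y\|\chi u\|^2 .
\]
Both $\Psi$ and $T$ are real. The real part and \eqref{e.Tv} yield $\|\nabla(\chi v)\|\les n^7\|v\|$. The imaginary part then yields $\|\chi u\|^2\les n^{-9}n^7\|v\|^2$.
\end{proof}

The lemma applies to elements $u$ of the domain of $H$. Indeed, $\Delta u\in L^q_{\rm loc}$ for every $q<2$, so $u\in H^1_{\rm loc}$.

\subsubsection*{Proof of Proposition~\ref{p.axis}}

It suffices to prove convergence along arbitrary sequences $\eps_j\to0$, $y_j\to y$, $\xi_j\to\xi$, locally uniformly in $t$ in the case of $F_\eps$. Take $n$ large, $L=n^{30}$, $Q=Q_L$ and $\lambda\in\R$ with $|\lambda|\ge1$. On $Q$ we use the cutoff
\[
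\chi(x)=\min\{1,n^{-9}\operatorname{dist}(x,Q^c)\},
\]
and on translates of $Q$ its translates. The set where $\chi\neq1$ occupies a fraction $O(n^{-21})$ of the cube.

\emph{The average.} Let $e(x)=e^{i\xi_j\cdot x}$. For an integer $N$, divide $D=Q_{NL}$ into $N^d$ translates $Q'$ of $Q$. On each of them set
\[
r=(H_j-i\lambda)^{-1}(1_De)-(H_j^{Q'}-i\lambda)^{-1}e .
\]
Then $\|r\|_{L^2(D)}\le2|D|^{1/2}/|\lambda|$, and $r$ solves the homogeneous equation in each $Q'$. If the potential is $n$-regular on $Q'$, we split $r=\chi r+(1-\chi)r$ and apply Lemma~\ref{l.cacc} to get
\[
\Big|\int_{Q'}\bar er\Big|\les n^{-1}|Q|^{1/2}\|r\|_{L^2(Q')}.
\]
On the other cubes this holds without the factor $n^{-1}$. Their expected proportion is $O(1/n)$ by Lemma~\ref{l.reg}. The Cauchy--Schwarz inequality gives $|D|^{-1}\E|\int_D\bar er|\les n^{-1/2}/|\lambda|$.

Write $\nu_j=\nu_{\eps_j,y_j,\xi_j}$, and let $\nu^Q_j$ be the averaged spectral measure of $H_j^Q$ in the state $|Q|^{-1/2}e$. Letting $N\to\infty$, and using stationarity and Proposition~\ref{p.fk}(c), we obtain
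\begin{equation}\label{e.stiel}
\Big|\int\frac{\nu_j(dE)}{E-i\lambda}-\int\frac{\nu^Q_j(dE)}{E-i\lambda}\Big|\les\frac{n^{-1/2}}{|\lambda|},
\end{equation}
uniformly in $j$ and $\lambda$. By Lemma~\ref{l.box}, $\nu_j^Q$ converges weakly to a probability measure. As $n$ is arbitrary, the Stieltjes transforms of $\nu_j$ converge at all the points $i\lambda$. Hence $\nu_j$ converges vaguely to a measure $\nu$.

Now let $j\to\infty$ in \eqref{e.stiel}, multiply by $\lambda$ and let $\lambda\to\infty$. This gives $|\nu(\R)-1|\les n^{-1/2}$. Thus $\nu(\R)=1$, the convergence is weak, and the Fourier transforms converge locally uniformly in $t$.

\emph{The random solution.} Let $n$ be so large that $\chi=1$ on the support of $\phi_0$. Put $u=(H_j-i\lambda)^{-1}\phi_0$ and $u'=(H_j^Q-i\lambda)^{-1}\phi_0$. If the potential is $n$-regular on $Q$, two applications of Lemma~\ref{l.cacc} give
\[
\|\chi(u-u')\|+\|(1-\chi)u'\|\les n^{-1}.
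\]
Therefore $\la u',u-u'\ra$ and $\la\phi_0,u-u'\ra$ are $O(n^{-1})$. By self-adjointness, $\lambda\|u\|^2=\Im\la\phi_0,u\ra$, and likewise for $u'$. It follows that
\[
\|u-u'\|^2=\|u\|^2-\|u'\|^2-2\Re\la u',u-u'\ra\les n^{-1}.
\]
Since $\|u-u'\|\le2\|\phi_0\|$ always, we get $\E\|u-u'\|^2\les n^{-1}$.

By Lemma~\ref{l.box}, $f(H_j)\phi_0$ is therefore a Cauchy sequence in $L^2(\Omega;L^2)$ when $f(E)=(E-i\lambda)^{-1}$. These functions span a dense subspace of $C_0(\R)$, so the same holds for all $f\in C_0(\R)$. The averaged spectral measure of $H_j$ in the state $\phi_0$ is $(2\pi)^{-d}\int|\what\phi_0(\xi)|^2\nu_{\eps_j,y_j,\xi}\,d\xi$. These measures are tight by the first part of the proof, so we may take $f(E)=e^{-itE}$. Conservation of the $L^2$ norm upgrades the convergence to $L^p(\Omega;L^2)$.

This argument and the appendix use only that the spectral densities $S(\eps_j\cdot)$ are even, integrable, uniformly bounded and converge pointwise to $\bar R$. Sequences coming from two covariances with the same $\bar R$ can thus be interlaced, so their limits agree. \qed

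\section{Moment bounds and the limit in the half-plane}\label{s.mom}

We turn to $\sigma:=\Re s>0$, where the evolution is no longer unitary.

\begin{proposition}\label{p.mom}
Let $t>0$ and $p\in[2,\infty)$, and let $\phi_0\in L^2$ have compact support. Then
\[
\|u_\eps(s;t)\|_{L^p(\Omega;L^1\cap L^2)}\le\exp(C\sigma^{-45})\qquad\text{for all }\eps>0.
\]
For each fixed $\xi$, a bound of the same form holds for $|F_\eps(s;t,\xi)|$.
\end{proposition}

The proof rests on a deterministic estimate for potentials that are close in $L^2$ to a regular one.

\begin{lemma}\label{l.det}
There is $C_1$ with the following property. Let $\phi_0$ be supported in $Q_{L-1}$, and let $Q=Q_{L+1}$ and $n^4\ge C_1/\sigma$. Suppose that $V_\eps=U+h$ on $Q$, where $U$ is $n$-regular and $h$ is real with $\|h\|\le n^{15/2}$. Then
\[
\|e^{-tA^Q}\phi_0\|+e^L\|e^{-tA^Q}\phi_0-e^{-tA^{Q_L}}\phi_0\|\le\exp(C\sigma^{-3}n^{14}).
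\]
\end{lemma}

\begin{proof}
Let $\Psi$ and $T$ correspond to $U$, and define
\[
\mathcal B_z(v,w)=\frac s2\int_Q\big\{e^{2\Psi}\nabla v\cdot\nabla w-Tvw\big\}+\int_Qe^{2\Psi}(ih+z)vw .
\]
By \eqref{e.form}, the equation $(A^Q+z)(e^\Psi v)=f$ is equivalent to $\mathcal B_z(v,w)=\int e^\Psi fw$ for all $w\in H^1_0(Q)$. The same holds on $Q_L$. Set $\delta=n^{-4}$ and $\Lambda=C_1\sigma^{-3}n^{14}$, and consider the sector
\[
\Sigma=\{z=\Lambda+\rho e^{i\varphi}:\ \rho\ge0,\ |\varphi|\le\pi/2+\delta\}.
\]

\emph{Coercivity.} Let $\eta(x)$ be either $0$ or $|x|$. We claim that, for $C_1$ large,
\begin{equation}\label{e.coer}
|\mathcal B_z(e^{-\eta}v,e^\eta\bar v)|\ge\frac\sigma4\|v\|_{H^1}^2+\frac{\delta\rho}2\|v\|^2,\qquad z\in\Sigma,\ v\in H^1_0(Q).
\end{equation}
Suppose that $\varphi\ge0$. We estimate the real part of $e^{-4i\delta}\mathcal B_z$; for $\varphi<0$ one uses $e^{4i\delta}$ instead. The function $\zeta=e^{2\Psi-4i\delta}$ has argument in $[-6\delta,-2\delta]$ and modulus in $[e^{-2\delta},e^{2\delta}]$. Since $h$ is real,
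\[
\Re(s\zeta)\ge\sigma-C\delta,\qquad\Re(z\zeta)\ge\tfrac12(\Lambda+\delta\rho),\qquad|\Re(ih\zeta)|\le C\delta|h|.
\]
The factor $\delta$ in the last bound is the gain described in the introduction. The weights $e^{\pm\eta}$ affect only the gradient term, and change it by $O(\|v\|\|v\|_{H^1})$. Using \eqref{e.Tv}, the real part is therefore at least
\[
\Big(\frac\sigma2-C\delta\Big)\|\nabla v\|^2+\Big(\frac{\Lambda+\delta\rho}2-Cn^{14}\Big)\|v\|^2-C\|v\|\|v\|_{H^1}-C\delta\|h\|\|v\|_{L^4}^2 .
\]
We have $\delta\|h\|\le n^{7/2}$, and $\|v\|_{L^4}^2\les\|v\|^{1/2}\|v\|_{H^1}^{3/2}$ because $d\le3$. By Young's inequality, the last two terms together are bounded in modulus by
\[
Cn^{7/2}\|v\|^{1/2}\|v\|_{H^1}^{3/2}\le\frac\sigma8\|v\|_{H^1}^2+C'\sigma^{-3}n^{14}\|v\|^2 .
\]
None of these constants depends on $C_1$. Since $\delta\le\sigma/C_1$, taking $C_1$ large proves \eqref{e.coer}.

\emph{The semigroups.} By the Lax--Milgram lemma, $A^Q+z$ and $A^{Q_L}+z$ are invertible for $z\in\Sigma$, with inverses of norm $\les(\sigma+\delta\rho)^{-1}$. Hence
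\begin{equation}\label{e.contour}
e^{-tA^Q}=\frac1{2\pi i}\int_{\partial\Sigma}e^{tz}(A^Q+z)^{-1}dz,\qquad\int_{\partial\Sigma}|e^{tz}||dz|\les\delta^{-1}e^{t\Lambda},
\end{equation}
and likewise on $Q_L$. This gives the bound on $\|e^{-tA^Q}\phi_0\|$.

\emph{Comparison of the two cubes.} We use an exponential weight, as in \cite{CT}. Let $e^\Psi v=(A^Q+z)^{-1}\phi_0$ and $e^\Psi v'=(A^{Q_L}+z)^{-1}\phi_0$. Applying \eqref{e.coer} to $e^{|x|}v$, with $\eta=|x|$, gives $\|e^{|x|}v\|_{H^1}\les\sigma^{-1}$. In particular,
\begin{equation}\label{e.layer}
\|v\|_{H^1(Q\setminus Q_{L-1})}\les\sigma^{-1}e^{-L}.
\end{equation}
Put $\chi=\min\{1,\operatorname{dist}(x,Q_L^c)\}$ and $w=\chi v-v'\in H^1_0(Q_L)$. As $\chi\phi_0=\phi_0$, we have $\mathcal B_z(v',\bar w)=\mathcal B_z(v,\chi\bar w)$. Thus
\[
\mathcal B_z(w,\bar w)=\mathcal B_z(\chi v,\bar w)-\mathcal B_z(v,\chi\bar w)=\frac s2\int e^{2\Psi}\nabla\chi\cdot(v\nabla\bar w-\bar w\nabla v).
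\]
By \eqref{e.coer} and \eqref{e.layer}, $\|w\|_{H^1}\les\sigma^{-2}e^{-L}$. Hence $\|v-v'\|\les\sigma^{-2}e^{-L}$, uniformly in $z\in\Sigma$. Inserting this in \eqref{e.contour} finishes the proof.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{p.mom}}

We use Gaussian concentration \cite{Bor} in the following form. If $Y$ is a centered Gaussian vector in a separable Hilbert space, with covariance operator of norm at most $K$, and $f$ is $1$-Lipschitz, then $f(Y)$ exceeds its median by at least $r$ with probability at most $e^{-r^2/(2K)}$.

Choose an integer $L_0\ge2$ such that $\phi_0$ is supported in $Q_{L_0-1}$. Let $L\ge L_0$ and $Q=Q_{L+1}$, and let $\mathcal R_n\subset L^2(Q;\R)$ be the set of $n$-regular potentials. Put
\[
n_0=\lceil C\sigma^{-1/4}+(L+1)^{1/30}\rceil,
\]
with $C$ large. For $n\ge n_0$ we have $n^4\ge C_1/\sigma$, and by Lemma~\ref{l.reg} the random variable $\operatorname{dist}_{L^2(Q)}(V_\eps,\mathcal R_n)$ has median zero. The covariance operator of $V_\eps$ in $L^2(Q)$ has norm at most $K$, whatever $\eps$ and $L$ are. Therefore
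\[
\Pb\big[\operatorname{dist}_{L^2(Q)}(V_\eps,\mathcal R_n)\ge n^{15/2}\big]\le e^{-n^{15}/(2K)},\qquad n\ge n_0 .
\]
Let $\mathcal N$ be the first $n\ge n_0$ for which this distance is less than $n^{15/2}$. Then
\[
\E\big[e^{\mathcal N^{15}/(4K)}\big]\le e^{n_0^{15}/(4K)}+\sum_{n\ge n_0}e^{(n+1)^{15}/(4K)-n^{15}/(2K)}\le\exp\big(C\sigma^{-45}+C\sqrt L\big).
\]
Apply Lemma~\ref{l.det} with $n=\mathcal N$. Young's inequality gives $pC\sigma^{-3}\mathcal N^{14}\le\mathcal N^{15}/(4K)+C'\sigma^{-45}$, and so
\[
\|e^{-tA^{Q_{L+1}}}\phi_0-e^{-tA^{Q_L}}\phi_0\|_{L^p(\Omega;L^2)}\le\exp\big(C\sigma^{-45}+C\sqrt L-L\big).
\]
In the same way, the norm of $e^{-tA^{Q_{L_0+1}}}\phi_0$ is at most $\exp(C\sigma^{-45})$. Passing from $L^2$ to $L^1$ costs a factor $|Q_{L+1}|^{1/2}$. We sum over the integers $L>L_0$ and use Proposition~\ref{p.fk}(a) to obtain the first assertion.

For the second, take $\phi_0=1_{Q_1}e^{i\xi\cdot x}$. Then $2^d|F_\eps(s;t,\xi)|\le\E\|u_\eps(s;t)\|_{L^1}$. \qed

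\subsubsection*{From the axis to the half-plane}

The bound of Proposition~\ref{p.mom} degenerates near the imaginary axis. A device going back to Carleman \cite{Car} shows that this does no harm.

\begin{lemma}\label{l.carl}
Let $f_j$ be analytic on $\Hp$, with values in a Banach space. Suppose that $\|f_j(s)\|\le\exp(C(\Re s)^{-45})$, where $C$ is independent of $j$ and locally bounded in $|s|\in(0,\infty)$. If $f_j$ converges locally uniformly on $\{iy:y>0\}$, then it converges locally uniformly on $\Hp$.
\end{lemma}

\begin{proof}
Let $0<y_1<y_2$, and let $\mathcal T\subset\Hp$ be the closed isosceles triangle with base $[iy_1,iy_2]$ and base angles $\pi/180$. With $w=-is$, define
\[
\mathcal E(s)=\exp\big\{-C_2\big[(w-y_1)^{-45}+(y_2-w)^{-45}\big]\big\}.
\]
On $\mathcal T$ both terms in the square brackets have argument in $[-\pi/4,\pi/4]$. So $|\mathcal E|\le1$, and $\mathcal E$ extends continuously by zero to $iy_1$ and $iy_2$. On the slanted side through $iy_l$ we have $\Re s=|w-y_l|\sin(\pi/180)$. For $C_2$ large, it follows that $\|\mathcal Ef_j\|\le1/2$ on both slanted sides.

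The function $\log\|\mathcal E(f_j-f_{j'})\|$ is subharmonic. Hence
\[
\|\mathcal E(s)(f_j(s)-f_{j'}(s))\|\le\Big(\sup_{[iy_1,iy_2]}\|f_j-f_{j'}\|\Big)^{\omega(s)},\qquad s\in\mathcal T,
\]
where $\omega(s)$ is the harmonic measure of the base seen from $s$. Thus $f_j$ converges uniformly in a neighborhood, relative to $\Hp$, of the midpoint of the base. That midpoint is arbitrary. Vitali's theorem then gives locally uniform convergence in the open half-plane.
\end{proof}

\subsection*{Proof of Theorems~\ref{t.main} and~\ref{t.mom}}

The case $t=0$ is trivial. For $t>0$, Propositions~\ref{p.fk}, \ref{p.axis} and~\ref{p.mom} allow us to apply Lemma~\ref{l.carl} to $F_\eps(\cdot\,;t,\xi)$ along any sequence $\eps\to0$. So $F_\eps$ converges locally uniformly on $\Hp$ to an analytic function $F$. This function is determined by its values on the imaginary axis, which depend on $R$ only through $\bar R$.

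Since $c_\eps(i)=-iC_\eps$, we have $\phi_\eps(t)=u_\eps(i;t)$. Proposition~\ref{p.fk}(b) now gives \eqref{e.result}, and the convergence is locally uniform by Proposition~\ref{p.axis}. This proves Theorem~\ref{t.main}.

In the same way, $u_\eps(\cdot\,;t)$ converges locally uniformly on $\Hp$, in every $L^p(\Omega;L^2)$, to an analytic function $u(\cdot\,;t)$. Set $\phi(t)=u(i;t)$. For positive $s_l$, averaging a product of copies of \eqref{e.fk} gives
\[
M_\eps(s_1,\dots,s_N)=\E\Big[\prod_l\Big(\int f_l\,u_\eps(s_l^{[\theta_l]};t)\,dx\Big)^{[\theta_l]}\Big].
\]
By H\"older's inequality, this converges to the same expression with $u$ in place of $u_\eps$. That expression is holomorphic when all $\Re s_l>0$, and it is continuous as $s_l^{[\theta_l]}\to i$. Theorem~\ref{t.mom} follows. \qed

\section{Proof of the results in low and high dimensions}\label{s.rest}

\subsubsection*{The case $d\le2$: proof of Theorem~\ref{t.low}}

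Let $\tilde c_\eps(s)=0$ in $d=1$, and $\tilde c_\eps(s)=2a_\eps/s$ in $d=2$. The difference $c_\eps-\tilde c_\eps$ converges to a polynomial in $1/s$. Theorem~\ref{t.main} therefore remains true with $\tilde c_\eps$ in \eqref{e.F} and $C_\eps=i\tilde c_\eps(i)$. It remains to compute the limit for $s>0$.

Write $J[f]=\int_0^t\int_0^vf(B_v-B_u)du\,dv$ and $J_\eps=J[R_\eps(\sqrt s\,\cdot)]$. For the fluctuations we repeat the computation in \cite[Proposition 3.1]{GKR} with a general kernel. If $f$ is a Schwartz function, the Clark--Ocone formula reads
\[
J[f]-\EB J[f]=\int_0^t\Big(\int_r^t\!\!\int_0^r\nabla(G_{v-r}*f)(B_r-B_u)\,du\,dv\Big)\cdot dB_r .
\]
Apply the It\^o isometry and write the two copies of $f$ as Fourier integrals in $k$ and $q$. The gradients and the integrals in $v_1,v_2$ contribute $O(\la k\ra^{-1}\la q\ra^{-1})$. For $u_2<u_1<r$, the Brownian expectation equals $e^{-|k-q|^2(r-u_1)/2-|q|^2(u_1-u_2)/2}$. Hence
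\[
\operatorname{Var}J[f]\les\iint\frac{|\what f(k)||\what f(q)|}{\la k\ra\la k-q\ra^2\la q\ra^3}\,dk\,dq .
\]
The weight is integrable for $d\le2$, so the bound extends by approximation to $\what f\in L^1\cap L^\infty$. Take $\what f(k)=S(\eps k/\sqrt s)-\bar Re^{-\eps|k|^2/2}$, which tends to zero boundedly. By \eqref{e.gamma},
\begin{equation}\label{e.J}
J_\eps-\EB J_\eps\to s^{-d/2}\bar R\gamma_t\quad\text{in }L^2 .
\end{equation}

The mean is $\EB J_\eps=(2\pi)^{-d}\int S(\eps k)\int_0^t(t-u)e^{-su|k|^2/2}du\,dk$. We claim that $t\tilde c_\eps(s)-\EB J_\eps\to r_d(s)$, where
\[
r_1(s)=-\bar R\,\frac{(2t)^{3/2}}{3\sqrt{\pi s}},\qquad r_2(s)=-\frac{\bar Rt}{2\pi s}\Big(\log\frac{st}2+\gamma_{\mathrm E}\Big).
\]
In $d=1$ this is dominated convergence. In $d=2$ the difference is the integral of $S(\eps k)$ against a function that is $O(\la k\ra^{-4})$, so we may again replace $S(\eps k)$ by $\bar R$. The resulting integral over $|k|^2\le\ell$ equals
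\[
\frac{\bar R}{2\pi s}\Big\{t(\log\ell-1)-t\Big(\log\frac{st\ell}2+\gamma_{\mathrm E}-1\Big)\Big\}+o(1)\qquad\text{as }\ell\to\infty,
\]
which proves the claim.

Next, apply Theorem~\ref{t.main} with $\xi=0$ to the covariance $\lambda R$, $\lambda>0$. Together with the claim, it shows that $\EB[e^{-\lambda(J_\eps-\EB J_\eps)}]$ stays bounded as $\eps\to0$. This gives uniform integrability in \eqref{e.F}. By Fatou's lemma it also gives $\EB[e^{-\lambda\bar R\gamma_t}]<\infty$ for all $\lambda>0$. By \eqref{e.J}, the limit for $s>0$ is
\[
e^{r_d(s)}\,\EB\big[\exp\{i\sqrt s\,\xi\cdot B_t-s^{-d/2}\bar R\gamma_t\}\big].
\]
Since $\Re s^{-d/2}\ge0$ on $\Hp$, this expression is analytic on $\Hp$. Its value at $s=i$ gives \eqref{e.low}, because $r_d(i)=\rho_d(t)$. \qed

\subsubsection*{The case $d\ge4$: proof of Proposition~\ref{p.high}}

By Proposition~\ref{p.fk}(c), $e^{-iC_\eps t}F^0_\eps(i;t,\xi)$ is a characteristic function in $t$. Suppose that it converges on $[0,t_0]$ to a function continuous at zero. By L\'evy's tightness criterion, the corresponding measures are tight along every sequence $\eps\to0$. Hence $|F^0_\eps(i;t_\eps,\xi)|\to1$ whenever $t_\eps\to0$.

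On the other hand, a change of variables in \eqref{e.series} gives
\[
F^0_\eps(i;\eps^{d/2}\tau,\xi)=F^0_1(i\eps^{d/2-2};\tau,\eps\xi)\longrightarrow F^0_1(s_0;\tau,0),
\]
with $s_0=i$ if $d=4$ and $s_0=0$ if $d>4$. By \eqref{e.series}, the right side is $1-R(0)\tau^2/2+o(\tau^2)$ as $\tau\to0$. Its modulus is less than one for small $\tau>0$, a contradiction. \qed

\appendix

\section{The exponential transform}

We first estimate the stochastic objects at unit scale, and then rescale them to prove Lemma~\ref{l.reg}. We refer to \cite{Jan} for Wick calculus, and to \cite{BCD} for the H\"older--Besov spaces $\mathcal C^\beta$ and the Littlewood--Paley blocks $\Delta_l$.

In the next lemma, $S$ ranges over all even integrable functions with $0\le S\le K$, and $V=\sqrt{S(-i\nabla)}\,\dot W$. \emph{Convergence} refers to a sequence of such $S$ tending pointwise to $\bar R$. Define
\begin{align*}
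X&=(1-\Delta)^{-1}V,& a&=\E|\nabla X|^2,& Z&=|\nabla Y|^2-b,\\
Y&=(1-\Delta)^{-1}(|\nabla X|^2-a),& b&=\E|\nabla Y|^2,&\Theta_\lambda&=e^{\lambda X}\nabla X\cdot\nabla Y .
\end{align*}
For each $S$, the fields $X$ and $Y$ lie almost surely in $W^{2,p}_{\rm loc}$ for all finite $p$.

\begin{lemma}\label{l.obj}
Let $\chi\in C_c^\infty$ and $p<\infty$. Then $(\chi X,\chi Y,\chi Z,\chi\Theta_\lambda)$ is bounded in
\[
L^p\big(\Omega;\mathcal C^{1/4}\times\mathcal C^{7/8}\times\mathcal C^{-1/8}\times\mathcal C^{-3/4}\big),
\]
uniformly in $S$ and in complex $|\lambda|\le1$. It converges in this space when $S$ and $\lambda$ converge.
\end{lemma}

\begin{proof}
We use the following consequence of the Besov embedding. If $\Phi$ is a stationary field, $\beta<\beta'$ and $p$ is large, then
\[
\|\chi\Phi\|_{L^p(\Omega;\mathcal C^\beta)}\les\sup_l2^{l\beta'}\|\Delta_l\Phi(0)\|_{L^p(\Omega)}.
\]
We also use, for $d\le3$, the bound
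\begin{equation}\label{e.conv}
\int\la q\ra^{-\mu}\la k-q\ra^{-\mu'}dq\les\la k\ra^{-c},\qquad0\le c\le\min(\mu,\mu'),\quad c<\mu+\mu'-3 .
\end{equation}
It follows by treating the regions $|q|\le|k-q|$ and $|q|>|k-q|$ separately.

A stationary field in the $j$th Wiener chaos is the multiple integral of $e^{i(k_1+\dots+k_j)\cdot x}f(k_1,\dots,k_j)$ against the Fourier transform of the noise. We do not require the kernel $f$ to be symmetric. Say that the field has \emph{order $\mu$} if $f$ converges pointwise and $|f|\le f_*$, where $f_*$ is independent of $S$ and
\begin{equation}\label{e.order}
\int_{k_1+\dots+k_j=k}f_*^2\le C_\kappa\la k\ra^{-\mu+\kappa}\qquad\text{for every }\kappa>0 .
\end{equation}
For such a field, hypercontractivity gives
\begin{equation}\label{e.block}
\|\Delta_l\Phi(0)\|_{L^p(\Omega)}\les(p-1)^{j/2}\sqrt{j!\,C_\kappa}\;2^{l(3-\mu+\kappa)/2},
\end{equation}
and each block converges by dominated convergence. So a field of order $\mu$ is bounded and convergent locally in $\mathcal C^\beta$ for all $\beta<(\mu-3)/2$. By \eqref{e.conv}, a Wick product of fields of positive orders $\mu,\mu'$ with $\mu+\mu'>3$ has order $\min(\mu,\mu',\mu+\mu'-3)$.

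\emph{The fields $X$, $Y$ and $Z$.} The field $X$ has order $4$ and $\nabla X$ has order $2$. Hence $|\nabla X|^2-a$ has order $1$, $Y$ has order $5$ and $\nabla Y$ has order $3$. The kernels of $\nabla X$ and $\nabla Y$ are
\begin{equation}\label{e.kern}
ig(k)\sqrt{S(k)}\qquad\text{and}\qquad-ig(k_1+k_2)\,\big(g(k_1)\cdot g(k_2)\big)\sqrt{S(k_1)S(k_2)} .
\end{equation}
In particular, $a$ and $b$ are the integrals \eqref{e.ab} with $\eps=1$.

The fourth chaos component of $Z$ is a Wick product and has order $3$. By the Cauchy--Schwarz inequality and \eqref{e.conv}, the kernel of its second chaos component is bounded by
\[
\frac C{\la k_1\ra\la k_2\ra}\int\frac{dq}{\la q\ra^2\la k_1+q\ra\la k_2-q\ra}\les\big(\la k_1\ra\la k_2\ra\big)^{-3/2+\kappa}.
\]
So this component has order $3$ as well. This settles $X$, $Y$ and $Z$.

\emph{The product $\nabla X\cdot\nabla Y$.} Its third chaos component has order $2$. Its first chaos component has kernel
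\[
-2\sqrt{S(k)}\int S(q)\,\big(g(q)\cdot g(k)\big)\,g(q)\cdot\big[g(q+k)-g(q)\big]\frac{dq}{(2\pi)^d}.
\]
Here we subtracted $g(q)$ in the square brackets, which changes the integrand by an odd integrable function. Now $g(q)$ is a projection of the image of $(q,1)\in\R^{d+1}$ under inversion in the unit sphere. Therefore $|g(q+k)-g(q)|\le|k|\la q\ra^{-1}\la q+k\ra^{-1}$. The kernel is thus bounded by
\[
C\int\la q\ra^{-3}\la q+k\ra^{-1}dq\les\la k\ra^{-1+\kappa},
\]
and it converges by dominated convergence. So this component also has order $2$.

\emph{The field $\Theta_\lambda$.} Fix $x$, and let $\partial$ be the derivative with respect to $\dot W$ in the direction of the $L^2$ function that represents $X(x)$. For a polynomial $\Pi$ of the noise we have
\[
e^{\lambda X(x)}\Pi=e^{\lambda X(x)}\diamond\sum_{j}\frac{\lambda^j}{j!}\partial^j\Pi,
\]
where $\diamond$ is the Wick product; this is immediate for Wick exponentials in place of $\Pi$, and follows for polynomials by differentiation. The kernels \eqref{e.kern} are odd, so $\partial\nabla X(x)=0$ and $\partial^2\nabla Y(x)=0$. With $N(x)=\partial\nabla Y(x)$, we obtain
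\begin{equation}\label{e.wick}
\Theta_\lambda=e^{\lambda^2\E[X^2]/2}\sum_{j\ge0}\frac{\lambda^j}{j!}\,X^{\diamond j}\diamond\big(\nabla X\cdot\nabla Y+\lambda\nabla X\cdot N\big).
\end{equation}
The constant $\E[X^2]$ is bounded and converges. The Gaussian field $N$ has a kernel bounded by $C\la k\ra^{-1}\int\la q\ra^{-3}\la q+k\ra^{-1}dq$, so it has order $4$. The second chaos component of $\nabla X\cdot N$ therefore has order $2$. For its mean, we integrate by parts, first in the noise and then in space:
\[
\E[\nabla X\cdot N]=\E[X\nabla X\cdot\nabla Y]=-\tfrac12\E[X^2\Delta Y]=\tfrac12\E[X^2(|\nabla X|^2-a)]-\tfrac12\E[X^2Y].
\]
The first term on the right vanishes, because $X(x)$ and $\nabla X(x)$ are independent. The second is bounded and converges.

So the last factor in \eqref{e.wick} is a bounded convergent constant plus fields of order $2$ in the first three chaoses. By \eqref{e.conv}, each Wick multiplication by $X$ preserves order $2$ and multiplies $C_\kappa$ in \eqref{e.order} by a constant independent of $j$. By \eqref{e.block}, the $l$th block of the $j$th term in \eqref{e.wick} has $L^p(\Omega)$ norm at most
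\[
C^{j+1}\frac{\sqrt{(j+3)!}}{j!}\,2^{l(1+\kappa)/2}.
\]
This is summable in $j$. Hence $\Theta_\lambda$ is bounded and convergent locally in $\mathcal C^\beta$ for every $\beta<-1/2$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{l.reg}}

Let $m=n^9$ and $\tilde\alpha=\alpha m^{d/2-2}$, so that $|\tilde\alpha|\les n^{-9/2}$. The field $\tilde V(x)=m^{-d/2}V_\eps(x/m)$ has spectral density $S(\eps m\,\cdot)$, and is built from a rescaled white noise that does not depend on $\eps$. Let $X,Y,Z,\Theta,a,b$ be the objects associated with $\tilde V$. Then
\[
m^{-2}P_{V_\eps}(x/m)=\tilde\alpha\tilde V(x)-\tilde\alpha^2a-\tilde\alpha^4b-e_\eps,
\]
where
\[
e_\eps=m^{-2}\big[\alpha^2(a_\eps-a_\eps(m))+\alpha^4(b_\eps-b_\eps(m))\big].
\]
Here $a_\eps(m)$ and $b_\eps(m)$ are given by \eqref{e.ab} with $g(k)$ replaced by $k/(m^2+|k|^2)$.

Differentiate their integrands in $m$ and bound $S$ by $K$. By scaling, the derivatives have $L^1$ norms at most
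\[
Cm^{d-3}\int\frac{dk}{\la k\ra^4}\qquad\text{and}\qquad Cm^{2d-7}\iint\frac{dk\,dq}{\la k\ra^4\la q\ra^2\la k+q\ra^2}.
\]
Both are bounded for $m\ge1$. Hence $|e_\eps|\les m^{-1}$, and $e_\eps$ converges along the sequences in (b) by dominated convergence.

Set $\tilde\Psi=\tilde\alpha X+\tilde\alpha^2Y$ and $\Psi(x)=\tilde\Psi(mx)$. This is real when $\alpha$ is real. Since $\Delta\tilde\Psi=\tilde\Psi-\tilde\alpha\tilde V-\tilde\alpha^2(|\nabla X|^2-a)$, the function \eqref{e.T} equals $T(x)=m^2\tilde T(mx)$, with
\begin{equation}\label{e.Tt}
\tilde T=e^{2\tilde\Psi}\big(\tilde\Psi+\tilde\alpha^4Z-e_\eps\big)+2\tilde\alpha^3e^{2\tilde\alpha^2Y}\Theta_{2\tilde\alpha}.
\end{equation}
Multiplication is continuous from $\mathcal C^{1/4}\times\mathcal C^{-1/8}$ and from $\mathcal C^{7/8}\times\mathcal C^{-3/4}$ into $\mathcal C^{-3/4}$. The latter space embeds in the dual of $W^{1,1}$. Part (b) therefore follows from Lemma~\ref{l.obj}.

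For (a), take a smooth partition of unity $\chi_l=\chi(\cdot-l)$, $l\in\mathbb Z^d$, and translates $\chi_l'$ of a cutoff with $\chi_l'=1$ on the support of $\chi_l$. At most $C(mL)^d\le Cn^{117}$ of the $\chi_l$ are non-zero somewhere on $mQ$. Apply Lemma~\ref{l.obj} with $p=472$, together with stationarity and Chebyshev's inequality. With probability at least $1-C/n$, the norm of $\chi_l'\cdot(X,Y,Z,\Theta_{2\tilde\alpha})$ is at most $n^{1/4}$ for all these $l$.

On this event, \eqref{e.Tt} gives
\[
\|\chi'_l\tilde\Psi\|_{\mathcal C^{1/4}}+\|\chi_l\tilde T\|_{\mathcal C^{-3/4}}\les n^{-9/2+1/4}=n^{-17/4}.
\]
Hence, for $n$ large, $|\tilde\Psi|\le n^{-4}$ on $mQ$, and for $f\in C_c^\infty(mQ)$
\[
\Big|\int\tilde Tf\Big|\le Cn^{-17/4}\sum_l\|\chi_l'f\|_{W^{1,1}}\le n^{-4}\big(\|f\|_{L^1}+\|\nabla f\|_{L^1}\big).
\]
Undoing the scaling, we get $|\int Tf|\le n^{-4}(m^2\|f\|_{L^1}+m\|\nabla f\|_{L^1})$ for $f\in C_c^\infty(Q)$. Since $m=n^9$, this is \eqref{e.reg}. \qed

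\end{document}
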